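\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\zs}{0^{\sharp}}
\newcommand{\los}{L[0^{\sharp}]}
\newcommand{\mP}{\mathbf{P}}
\newcommand{\mR}{\mathbf{R}}
\newcommand{\mB}{\mathbf{B}}
\newcommand{\On}{\mathrm{On}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ot}{ot}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Hull}{Hull}
\DeclareMathOperator{\Sat}{Sat}

\begin{document}
\title{$0^{\sharp}$ and Generically Saturated Inner Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct two class forcings, definable in $L$, such that each has a generic in $\los$ and any pair of generics constructs $\zs$. Hence every generically saturated inner model contains $\zs$, and if $\On$ is $(\omega+\omega)$-Erd\H{o}s then $\los$ is the least such model. We also show, relative to $\zs$ and a proper class of inaccessibles, that it is consistent that $\zs$ exists, $\los$ is not generically saturated, and there is no least generically saturated inner model. This answers two questions of S.~Friedman.
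\end{abstract}
\maketitle

\section{Introduction}

A class forcing over $L$ need not have a generic. We study how large an inner model must be if it is to supply a generic whenever there is one. Classes are definable with parameters, and inner models satisfy ZFC.

\begin{definition}\leavevmode
\begin{itemize}
\item[1.] An \emph{$L$-forcing} is a partial order definable over an amenable structure $(L,\in,A)$. A \emph{generic} for it is a class which is a filter and meets every dense subclass definable over $(L,\in,A)$.
\item[2.] An inner model $M$ is \emph{generically saturated} (over $L$) if every $L$-forcing that has a generic has one that is definable in a set-generic extension $M[g]$ of $M$. Here $g$ may lie in $V$ or in a set-generic extension of $V$.
\end{itemize}
\end{definition}

These notions are due to Friedman. He observed that there are two ZFC-preserving $L$-forcings which cannot both have generics \cite{Fr00}, so saturation is the most one can ask for. He also proved that $\zs$ provides it under a mild large cardinal hypothesis.

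\begin{theorem}[Friedman \cite{Fr98}]\label{fr_sat}
If $\zs$ exists and $\On$ is $(\omega+\omega)$-Erd\H{o}s, then $\los$ is generically saturated.
\end{theorem}

The hypothesis on $\On$ holds, for example, if the $(\omega+\omega)$-Erd\H{o}s cardinals form a stationary class. The theorem leaves two questions, both in the problem list of \cite{Fr00}. The second is raised already in \cite{Fr98}.
\begin{itemize}
\item[(A)] Is $\los$ the least generically saturated inner model?
\item[(B)] Does ZFC $+$ ``$\zs$ exists'' prove that $\los$ is generically saturated?
\end{itemize}
The closest results to (A) that we know of are the following.

\begin{theorem}[Friedman \cite{Fr99}]
There is an $L$-definable map $n$ from the $L$-singular ordinals to $\omega$ with the following property. If $M$ is an inner model without $\zs$, then one of the classes $\{\alpha : n(\alpha)\le k\}$ is stationary in $M$, but each of them is nonstationary in some class-generic extension of $M$.
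\end{theorem}

\begin{theorem}[Friedman \cite{Fr05}]
The existence of $\zs$ is equivalent to the following statement. If $P\in L$ has $L$-cardinality $\omega_1^V$, and each condition of $P$ belongs to an $L$-generic filter in some $\omega_1$-preserving extension of $V$, then $V$ contains an $L$-generic filter on $P$.
\end{theorem}

The first result uses infinitely many forcings over $M$. The second uses set forcings, which have generics in set-generic extensions of every inner model. We answer (A) by showing that two fixed $L$-forcings already determine $\zs$.

\begin{theorem}\label{main}
There are forcings $\mP_n$, $n<\omega$, uniformly definable in $L$ without parameters, such that:
\begin{itemize}
\item[1.] If $\zs$ exists, then every $\mP_n$ has a generic definable in $\los$.
\item[2.] If $M$ is an inner model and two of the $\mP_n$ have generics definable in (possibly different) set-generic extensions of $M$, then $\zs$ exists and belongs to $M$.
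\end{itemize}
\end{theorem}

In particular, $\zs$ exists if and only if both $\mP_0$ and $\mP_1$ have generics. Together with Theorem \ref{fr_sat} this gives:

\begin{corollary}\label{cor}
Assume that $\zs$ exists. Then every generically saturated inner model contains $\los$. If $\On$ is $(\omega+\omega)$-Erd\H{o}s, then $\los$ is the least generically saturated inner model.
\end{corollary}

Some hypothesis is needed for the last assertion, and the answer to (B) is negative.

\begin{theorem}\label{second}
Suppose that ZFC $+$ ``$\zs$ exists'' $+$ ``there is a proper class of inaccessibles'' is consistent. Then it is consistent with ZFC that $\zs$ exists, $\los$ is not generically saturated, and there is no least generically saturated inner model.
\end{theorem}

Our method is the one Leshem \cite{Le01} used for end extensions of $V_\kappa$. Generics are built by induction on the Silver indiscernibles, meeting countably many constructible families of dense sets at each step. Leshem attributes this construction to Solovay and M.~Stanley; for products at successor cardinals see \cite{Fr00}. The covering theorem is then played against the fact that large successor cardinals of $L$ have cofinality $\omega$ in $\los$, an idea which goes back to Beller \cite{BJW}. What is new in Theorem \ref{main} is the choice of forcings, which makes \emph{every} pair of generics witness this countable cofinality.

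\section{Main Theorem}

This section contains the proof of Theorem \ref{main}. For each infinite $L$-cardinal $\lambda$ we define disjoint sets $S^n_\lambda\subseteq\lambda^{+L}$, and $\mP_n$ shoots a club through $S^n_\lambda$ for all $\lambda$ at once. Two generics then give two disjoint clubs in every $\lambda^{+L}$, which contradicts covering. The work lies in choosing the sets so that the tails of $\mP_n$ are distributive, since this is what the induction on the indiscernibles requires.

A forcing is \emph{$\nu$-distributive} if the intersection of any $\nu$ dense open sets is dense. It is \emph{$\nu$-closed} if decreasing sequences of length at most $\nu$ have lower bounds.

When $\zs$ exists, $I$ denotes the class of Silver indiscernibles. We use the following standard facts (see \cite{De84,Fr00}).
\begin{itemize}
\item $I$ is closed and contains all uncountable cardinals. Its first $\omega$ elements are countable, and its elements of uncountable cofinality are limit points of $I$.
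\item If $\alpha\in I$, then $\alpha$ is Mahlo in $L$ and $L_\alpha\prec L$.
\item Every $x\in L$ is the value of a Skolem term at finitely many indiscernibles. If $x\in L_\rho$ with $\rho\in I$, the arguments that are $\ge\rho$ may be replaced by any increasing tuple from $I\setminus\rho$.
\item Every increasing map from $I$ to $I$ extends to an elementary embedding of $L$ into $L$.
\end{itemize}
The next two lemmas isolate the successor and limit steps of the construction in \cite{Le01}. Both assume that $\zs$ exists.

\begin{lemma}\label{step}
Let $\rho\in I$, and let $a_0\subseteq a_1\subseteq\cdots$ be infinite constructible subsets of $\rho$ whose union contains $I\cap\rho$. Let $g$ be $L$-generic for a (possibly trivial) forcing in $L_\rho$. Suppose that $Q\in L_\rho[g]$ is $|a_k|$-distributive in $L[g]$ for every $k$. Then every $q\in Q$ belongs to an $L[g]$-generic filter.
\end{lemma}

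\begin{proof}
Let $j_0<j_1<\cdots$ be the first $\omega$ elements of $I\setminus\rho$, and let $\theta\in I$ lie above them. Let $X_k$ be the Skolem hull of $a_k\cup\{j_0,\dots,j_k\}$ in $L_\theta$. Then $X_k\in L$ has the same $L$-cardinality as $a_k$, and $L_\rho\subseteq\bigcup_kX_k$.

The dense open subsets of $Q$ with a name in $X_k$ form a family in $L[g]$ of size at most $|a_k|$, so their intersection $D_k$ is dense. Every subset of $Q$ in $L[g]$ has a name in $L_\rho$. Hence any sequence $q\ge q_0\ge q_1\ge\cdots$ with $q_k\in D_k$ generates a generic filter.
\end{proof}

\begin{lemma}\label{limit}
Let $\mP$ be definable in $L$, and suppose that for each $\beta\in I$ the set $\mP\cap L_\beta$ is a complete suborder of $\mP$ with the $\beta$-c.c.\ in $L$. Let $\alpha$ be a limit point of $I$, or $\alpha=\On$. If $\langle G_\beta:\beta\in I\cap\alpha\rangle$ is an increasing sequence of $L$-generic filters on the orders $\mP\cap L_\beta$, then its union is generic for $\mP\cap L_\alpha$.
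\end{lemma}

\begin{proof}
If $\alpha\in I$, a constructible maximal antichain of $\mP\cap L_\alpha$ is contained in $L_\beta$ for some $\beta\in I\cap\alpha$, and so it meets $G_\beta$. If $\alpha=\On$ and $D$ is a dense class definable in $L$, choose $\beta\in I$ with the parameters in $L_\beta$. Since $L_\beta\prec L$, the set $D\cap L_\beta$ is dense in $\mP\cap L_\beta$, and so it meets $G_\beta$.
\end{proof}

We now define the forcings. Let $\varphi_n$ be the sentence ``there is a largest limit cardinal, and there are exactly $n$ cardinals above it''.

\begin{definition}
Work in $L$. Let $\lambda$ be an infinite cardinal. For $\lambda<\delta<\lambda^+$, let $\gamma(\delta)$ be the least limit ordinal $\gamma$ such that $L_{\gamma+\omega}$ contains a map of $\lambda$ onto $\delta$. Put
\begin{equation}
S^n_\lambda=\{\delta\in(\lambda,\lambda^+): L_{\gamma(\delta)}\models\varphi_n\}.
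\end{equation}
A condition in $\mP_n$ is a function $p$ such that
\begin{itemize}
\item $\dom p$ is a set of infinite cardinals, and $\dom p\cap\kappa$ is bounded in $\kappa$ for every inaccessible $\kappa$;
\item each $p(\lambda)$ is a nonempty closed bounded subset of $\lambda^+$ contained in $S^n_\lambda$.
\end{itemize}
We let $q\le p$ if $\dom q\supseteq\dom p$ and $q(\lambda)$ end extends $p(\lambda)$ for all $\lambda\in\dom p$. The conditions with domain contained in $[\nu,\rho)$ form the suborder $\mP_n[\nu,\rho)$.
\end{definition}

For a fixed $\lambda$ the sets $S^n_\lambda$ are pairwise disjoint. If $\kappa$ is Mahlo in $L$, then $\mP_n\cap L_\kappa=\mP_n[\omega,\kappa)$ is an Easton product of forcings of size less than $\kappa$, so it has the $\kappa$-c.c.

\begin{proposition}\label{dist}
In $L$, the forcing $\mP_n[\nu,\rho)$ is $\nu$-distributive for all infinite cardinals $\nu<\rho$. Moreover, each $S^n_\lambda$ is unbounded in $\lambda^+$.
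\end{proposition}

\begin{proof}
Work in $L$. As in the distributivity arguments of Jensen coding \cite{BJW}, we use one chain of Skolem hulls to control all coordinates.

Let $p\in\mP_n[\nu,\rho)$, and let $\vec D=\langle D_\xi:\xi<\nu\rangle$ be dense open sets. Let $x=(\nu,\rho,\mP_n[\nu,\rho),p,\vec D,\varepsilon)$, where $\varepsilon$ is an arbitrary ordinal. Choose a limit cardinal $\tau$ with $x\in L_\tau$, and let $\Theta=\tau^{+(n+1)}$. Then $L_\Theta=H_\Theta$ satisfies $\varphi_n$ and ZFC without Power Set. Write $\Hull(Y)$ for the set of elements of $L_\Theta$ definable there from members of $Y$. For $\xi\le\nu$ define by recursion
\begin{equation}\label{chain}
N_\xi=\Hull\bigl(\nu\cup\{x\}\cup\{s_\eta:\eta<\xi\}\bigr),
\qquad s_\xi=\langle N_\eta:\eta\le\xi\rangle .
\end{equation}
Each $N_\xi$ has size $\nu$, so $s_\xi\in L_\Theta$. For a cardinal $\lambda\in[\nu,\rho)$ put
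\begin{equation}
N^\lambda_\xi=\Hull\bigl((\lambda+1)\cup N_\xi\bigr),
\qquad \delta^\lambda_\xi=N^\lambda_\xi\cap\lambda^+ .
\end{equation}
The $\delta^\lambda_\xi$ are ordinals in $(\lambda,\lambda^+)$, and they are nondecreasing and continuous in $\xi$.

\begin{claim}\label{colour}
$\delta^\lambda_\xi\in S^n_\lambda$.
\end{claim}

\begin{proof}
Let $\pi:N^\lambda_\xi\to L_\gamma$ be the transitive collapse, and let $\delta=\delta^\lambda_\xi=\pi(\lambda^+)$. Then $\gamma$ is a limit ordinal, $L_\gamma\models\varphi_n$, and $L_\gamma$ contains no map of $\lambda$ onto $\delta$. It suffices to find such a map in $L_{\gamma+\omega}$, for then $\gamma=\gamma(\delta)$.

Let $\Sat$ be the satisfaction relation of $L_\gamma$. It belongs to $L_{\gamma+\omega}$, and hence so does every relation definable over $(L_\gamma,\in,\Sat)$. For $\zeta<\xi$ the set $N_\zeta$ is both an element and a subset of $N^\lambda_\xi$, so $\pi(N_\zeta)=\pi''N_\zeta$. By \eqref{chain}, for $\eta<\xi$ the sequence $\pi(s_\eta)$ is the unique $s\in L_\gamma$ of length $\eta+1$ such that
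\[
s(\zeta)=\Hull^{L_\gamma}\bigl(\nu\cup\{\pi(x)\}\cup\{s{\upharpoonright}(\zeta'+1):\zeta'<\zeta\}\bigr)
\quad\text{for all }\zeta\le\eta .
\]
Thus $\langle\pi(s_\eta):\eta<\xi\rangle$ is definable over $(L_\gamma,\in,\Sat)$.

Every element of $L_\gamma$ is definable in $L_\gamma$ from $\pi(x)$, finitely many ordinals $\le\lambda$, and finitely many $\pi(s_\eta)$. Since $\xi\le\lambda$, such definitions can be indexed by $\lambda$ inside $L_\gamma$. Evaluating them gives a map of $\lambda$ onto $\delta$ which is definable over $(L_\gamma,\in,\Sat)$.
\end{proof}

If $\varepsilon<\lambda^+$, then $\delta^\lambda_0>\varepsilon$. Taking $\nu=\lambda$, we conclude that $S^n_\lambda$ is unbounded.

\begin{claim}\label{defble}
The function $(\lambda,\eta)\mapsto\delta^\lambda_\eta$, for $\eta\le\xi$, is definable in $L_\Theta$ from $s_\xi$ and $x$.
\end{claim}

\begin{proof}
An element of $N^\lambda_\eta$ has the form $t(a,y)$, where $t$ is a Skolem term, $a\in(\lambda+1)^{<\omega}$ and $y\in N_\eta$. The restriction of $t(\cdot,y)$ to $\rho^{<\omega}$ belongs to $N_\eta$. Hence $\delta^\lambda_\eta$ is the set of all ordinals $f(a)<\lambda^+$, where $f\in N_\eta$ is a function on $\rho^{<\omega}$ and $a\in(\lambda+1)^{<\omega}$.
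\end{proof}

We now define $q_\xi$ for $\xi\le\nu$ and $p_\xi$ for $\xi<\nu$. The domain of $q_\xi$ is $\dom p\cup\bigcup_{\eta<\xi}\dom p_\eta$, and
\begin{equation}
q_\xi(\lambda)=p(\lambda)\cup\bigcup_{\eta<\xi}p_\eta(\lambda)\cup\{\delta^\lambda_\xi\},
\end{equation}
where undefined values count as empty. The condition $p_\xi$ is the $<_L$-least extension of $q_\xi$ in $D_\xi$.

We check by induction that $q_\xi$ is a condition below $p$ and below all $p_\eta$, $\eta<\xi$. Its domain is a union of at most $\nu$ domains of conditions, all contained in $[\nu,\rho)$, so it is bounded below every inaccessible. Since $p\in N_0$, we have $\max p(\lambda)<\delta^\lambda_0$ for $\lambda\in\dom p$. By Claim \ref{defble}, the construction up to $p_\eta$ is definable from $s_\eta$ and $x$. Hence $p_\eta\in N_{\eta+1}$, and so
\[
\max p_\eta(\lambda)<\delta^\lambda_{\eta+1}\qquad\text{for all }\lambda\in\dom p_\eta .
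\]
If $\xi$ is $0$ or a successor, $q_\xi$ therefore adds one new top point to each coordinate of the preceding condition. If $\xi$ is a limit and $\lambda\in\dom q_\xi$, then $\delta^\lambda_\eta\in p_\eta(\lambda)$ for all large $\eta<\xi$, so $\bigcup_{\eta<\xi}p_\eta(\lambda)$ is closed and unbounded in $\delta^\lambda_\xi$. In both cases $q_\xi$ is a condition by Claim \ref{colour}.

Finally, $q_\nu\le p$ belongs to every $D_\xi$.
\end{proof}

\begin{proposition}\label{exist}
If $\zs$ exists, then $\mP_n$ has a generic definable in $\los$.
\end{proposition}

\begin{proof}
Work in $\los$, and make all choices by its canonical well-ordering. We define increasing $L$-generic filters $G_i$ on $\mP_n[\omega,i)$ for $i\in I$.

\underline{$i=\min I$.} The set $\mathcal P(i)\cap L$ is countable, so a generic filter exists.

\underline{Successor step.} Let $i<j<\rho$ be consecutive elements of $I$, and suppose that $G_i$ is given. The forcing $\mP_n[i,j)$ is $i$-distributive in $L$, and $I\cap\rho\subseteq(i+1)\cup\{j\}$. By Lemma \ref{step} it has an $L$-generic filter $H$. As $\mP_n[\omega,i)$ has size $i$ in $L$, it has no new subsets in $L[H]$. So $G_i$ is generic over $L[H]$, and we let $G_j=G_i\times H$.

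\underline{Limit step.} Take the union, which is generic by Lemma \ref{limit}.

By the same lemma, $\bigcup_{i\in I}G_i$ is a generic for $\mP_n$.
\end{proof}

We note that these forcings are of the usual tame kind. If $\zs$ exists, every $L$-definable antichain of $\mP_n$ is a set, by reflection to an indiscernible. For regular $\nu$, the forcing $\mP_n[\omega,\nu)$ has size at most $\nu$ and the remaining factor is $\nu$-distributive. Hence $\mP_n$ preserves ZFC and all cofinalities over $L$.

The second half of Theorem \ref{main} is the following proposition.

\begin{proposition}
Let $M$ be an inner model and let $m\ne n$. Suppose that $\mP_m$ and $\mP_n$ have generics definable in extensions of $M$ by set forcings $A_m$ and $A_n$, respectively. Then $\zs\in M$.
\end{proposition}

\begin{proof}
Suppose not, and work in $M$. By Jensen's covering theorem \cite{De84}, every set of ordinals $X$ is contained in some $Y\in L$ with $|Y|\le|X|+\aleph_1$. Choose a cardinal $\lambda>|A_m\times A_n|+\aleph_1$, and let $\theta=\lambda^{+L}$. Every constructible cofinal subset of $\theta$ has order type $\theta$, so covering gives $\cf(\theta)\ge\lambda$. Hence $\theta$ still has uncountable cofinality after forcing with $A_m\times A_n$.

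If $G$ is generic for $\mP_n$, then $\bigcup\{p(\lambda):p\in G\}$ is a club in $\theta$, because $S^n_\lambda$ is unbounded. So some $a_n\in A_n$ forces that $S^n_\lambda$ contains a club in $\theta$. Likewise some $a_m\in A_m$ forces that $S^m_\lambda$ contains one. Then $(a_m,a_n)$ forces that $\theta$ has two disjoint club subsets, a contradiction.
\end{proof}

\section{Failure of saturation}

By Corollary \ref{cor}, $\los$ is the least generically saturated inner model as soon as it is saturated. We now prove Theorem \ref{second}, which says that it need not be. We define an $L$-forcing $\mR$ which, given $\zs$, has no generic as long as there is an inaccessible, but which has one once all inaccessibles of $\los$ are collapsed. A set forcing cannot collapse a proper class of them.

The idea of $\mR$ is to bound the Mahlo rank of each $\alpha$ by an ordinal below $\alpha$. It comes from Friedman's use of reverse Easton iterations in \cite{Fr02}, where it is shown that an inner model without $\zs$ need not have a cardinal $\kappa$ that is $\kappa$-Mahlo. Lemma \ref{obstruct} is a variant of the Mahloness arguments of \cite{Le01} and \cite{Fr02}.

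\begin{definition}
In $L$, let $\mR=\bigcup_\alpha\mR_\alpha$ be the following iteration. Limits are direct at inaccessibles and inverse elsewhere, and only inaccessible stages are nontrivial. Each such stage $\beta$ chooses an ordinal $c(\beta)<\beta$.

Let $\alpha$ be inaccessible and let $G_\alpha$ be generic for $\mR_\alpha$. For $\xi<\alpha$ put
\begin{equation}
Z^\xi_\alpha=\{\beta<\alpha:\beta\text{ is not inaccessible in }L\text{, or }c(\beta)<\xi\}.
\end{equation}
For an interval $K\subseteq\alpha$, let $Q_\alpha(K)$ consist of the functions $q\in L[G_\alpha]$ such that $\dom q\subseteq K$ is bounded in $\alpha$, and each $q(\xi)$ is a nonempty closed bounded subset of $\alpha$ contained in $Z^\xi_\alpha$. It is ordered by coordinatewise end extension. Stage $\alpha$ first chooses $c(\alpha)<\alpha$, different choices being incompatible, and then forces with $Q_\alpha([c(\alpha),\alpha))$.
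\end{definition}

Thus stage $\alpha$ adds a club $g^\xi_\alpha\subseteq Z^\xi_\alpha$ in $\alpha$ for each $\xi\in[c(\alpha),\alpha)$.

Suppose inductively that $\mR_\alpha$ preserves cofinalities and GCH, and let $\nu<\alpha$ be an infinite cardinal. The conditions $q\in Q_\alpha(K)$ with $\max q(\xi)>\nu$ for all $\xi\in\dom q$ form a dense $\nu$-closed set. Indeed, any new supremum arising in a decreasing sequence of length at most $\nu$ is above $\nu$ and has cofinality at most $\nu$, so it is singular in $L$.

The standard factor analysis of reverse Easton iterations \cite{Cu10} now continues the induction. It shows that the part of the iteration strictly above $\nu$ is $\nu$-distributive in $L[G_{\nu+1}]$, and that $\mR_\alpha$ has the $\alpha$-c.c.\ for Mahlo $\alpha$. We identify conditions with their restrictions to their supports and use names of minimal rank, so that $\mR_\alpha=\mR\cap L_\alpha$ for inaccessible $\alpha$.

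\begin{lemma}\label{obstruct}
If $\zs$ exists and $\kappa$ is inaccessible, then there is no $L$-generic filter on $\mR_{\kappa+1}$.
\end{lemma}

\begin{proof}
Suppose there is one. We show by induction on $\eta$ that $c(\alpha)\ge\eta$ whenever $\alpha\in I$, $\alpha\le\kappa$ and $\cf(\alpha)\ge\aleph_{\eta+1}$. For such an $\alpha$ the set $E=I\cap g^{c(\alpha)}_\alpha$ is a club in $\alpha$. Its elements are inaccessible in $L$, so $c(\beta)<c(\alpha)$ for all $\beta\in E$. For each $\zeta<\eta$ there is $\beta\in E$ of cofinality $\aleph_{\zeta+1}$, and then $\zeta\le c(\beta)<c(\alpha)$. Hence $c(\alpha)\ge\eta$.

Taking $\alpha=\kappa$ gives $c(\kappa)\ge\eta$ for all $\eta<\kappa$, contradicting $c(\kappa)<\kappa$.
\end{proof}

To build a generic we need square sequences. A sequence of clubs $C_\alpha\subseteq\alpha$ is \emph{coherent} if $C_\beta$ is defined and equals $C_\alpha\cap\beta$ whenever $\beta<\alpha$ is a limit point of $C_\alpha$. By theorems of Jensen \cite{Je72} (see also \cite{BJW}), the following hold in $L[x]$ for every real $x$.
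\begin{itemize}
\item There is a definable coherent sequence $\langle C_\alpha\rangle$ on the singular limit ordinals with $\ot C_\alpha<\alpha$.
\item For every infinite cardinal $\gamma$ the principle $\square_\gamma$ holds. That is, there is a coherent sequence on the limit ordinals below $\gamma^+$ with all order types at most $\gamma$.
\end{itemize}

\begin{proposition}\label{build}
Suppose that $\zs$ exists, that $V=L[\zs,X]$ for a class $X$, and that no inaccessible cardinal of $\los$ is a cardinal. Then $\mR$ has a generic definable from $X$.
\end{proposition}

Here $X$ may be an additional predicate, provided ZFC holds relative to it. All choices below are made by the canonical well-ordering of $L[\zs,X]$.

\begin{proof}
First we check that $\square_\mu$ holds for every infinite cardinal $\mu$. By hypothesis $\mu^+$ is the successor in $\los$ of some $\gamma<\mu^+$. Let $\langle E_\alpha\rangle$ be a $\square_\gamma$-sequence of $\los$. For each ordinal $\varepsilon<\mu^+$ there is a coherent sequence $\langle e_\delta\rangle$ on the limit ordinals $\delta\le\varepsilon$ with order types at most $\mu$. This follows by induction on $\varepsilon$: cut a limit $\varepsilon$ along a club of type $\cf(\varepsilon)$, and use the induction hypothesis in the gaps. Now take $\varepsilon=\gamma$, and let $D_\alpha$ consist of the points of $E_\alpha$ whose indices lie in $e_{\ot E_\alpha}$. Then $\langle D_\alpha\rangle$ is a $\square_\mu$-sequence. Fix one for each $\mu$, and let $\langle C_\alpha\rangle$ be the global sequence of $\los$.

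For each $\alpha\in I$ we now prescribe $c(\alpha)$ and divide $[c(\alpha),\alpha)$ into one or two intervals, called the \emph{blocks} of $\alpha$. To each block we attach a subset of $I\cap\alpha$, called its \emph{track}. On each block, the generic at $\alpha$ will extend the generics at the points of the track.

\begin{itemize}
\item[1.] Suppose that $\alpha$ is a limit cardinal. By hypothesis it is singular in $\los$. Let $A_\alpha$ be the set of uncountable limit cardinals below $\alpha$ that are limit points of $C_\alpha$, and let $c(\alpha)=\ot A_\alpha$. The only block is $[c(\alpha),\alpha)$, with track $A_\alpha$.
\item[2.] Suppose that $\mu<\alpha<\mu^+$ for an infinite cardinal $\mu$. Let $A_\alpha$ be the set of limit points of $D_\alpha$ that lie in $I\cap(\mu,\alpha)$, and let $c(\alpha)=\ot A_\alpha\le\mu$. The blocks are $[c(\alpha),\mu]$ with track $A_\alpha$, and $(\mu,\alpha)$ with track $I\cap(\mu,\alpha)$.
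\item[3.] Suppose that $\alpha=\mu^+$. Let $c(\alpha)=\mu+1$. The only block is $(\mu,\alpha)$, with track $I\cap(\mu,\alpha)$.
\end{itemize}
In all cases $c(\alpha)<\alpha$. When there are two tracks, one contains the other.

\begin{claim}\label{tracks}
Let $K$ be a block of $\alpha$ with track $T$.
\begin{itemize}
\item[(a)] $T$ is closed in $\alpha$, and it is unbounded if $\cf(\alpha)>\omega$.
\item[(b)] If $\beta\in T$, then $c(\beta)<\min K$, and $K\cap\beta$ is contained in a block of $\beta$ whose track is $T\cap\beta$.
\end{itemize}
\end{claim}

\begin{proof}
Each track is a finite intersection of sets that are closed in $\alpha$, and that are clubs when $\cf(\alpha)>\omega$. This gives (a).

For (b), suppose first that $K$ is the block in case 1 or the lower block in case 2. Then $\beta$ falls under the same case as $\alpha$, and $A_\beta=A_\alpha\cap\beta$ by coherence. So $c(\beta)<c(\alpha)=\min K$, and $K\cap\beta$ lies in the corresponding block of $\beta$. Otherwise $K=(\mu,\alpha)$ and $\beta$ falls under case 2. Then $c(\beta)\le\mu$, and $K\cap\beta$ is the upper block of $\beta$.
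\end{proof}

By induction on $\alpha\in I$ we define increasing $L$-generic filters $G_\alpha$ on $\mR_\alpha$ and $G_{\alpha+1}$ on $\mR_{\alpha+1}$. They will choose the prescribed value $c(\alpha)$, and for every block $K$ of $\alpha$ with track $T$ they will satisfy
\begin{equation}\label{coh}
g^\xi_\alpha\cap\beta=g^\xi_\beta\qquad\text{for all }\beta\in T\text{ and }\xi\in K\cap\beta .
\end{equation}

The filter $G_\alpha$ is obtained as in Proposition \ref{exist}. For $\alpha=\min I$ there are only countably many dense sets, and at limit points of $I$ we use Lemma \ref{limit}. If $\alpha$ is the successor of $i$ in $I$, the iteration strictly between $i$ and $\alpha$ is $i$-distributive in $L[G_{i+1}]$. Then Lemma \ref{step} applies, with $a_k=(i+1)\cup\{\alpha\}$ and with $\rho$ the next indiscernible after $\alpha$.

It remains to treat stage $\alpha$ itself. Let $K$ be a block of $\alpha$ with track $T$. For $\beta\in T$ define $r^K_\beta$ on $K\cap\beta$ by
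\begin{equation}
r^K_\beta(\xi)=g^\xi_\beta\cup\{\beta\}.
\end{equation}
This function belongs to $L[G_{\beta+1}]$. By Claim \ref{tracks}(b) we have $c(\beta)<\xi$ for $\xi\in K$, so it is a condition in $Q_\alpha(K)$. If $\beta<\beta'$ are in $T$, then Claim \ref{tracks}(b) and \eqref{coh} at $\beta'$ give $r^K_{\beta'}\le r^K_\beta$. Any generic filter containing all the $r^K_\beta$ satisfies \eqref{coh}.

Let $J$ be the union of the blocks of $\alpha$ with unbounded track, and let $J'$ be the union of the other blocks. Both are intervals, possibly empty, and
\[
Q_\alpha([c(\alpha),\alpha))\cong Q_\alpha(J)\times Q_\alpha(J').
\]
If $J$ is empty, let $H$ be the trivial filter. Otherwise let $U$ be the smallest unbounded track. For $\beta\in U$ let $r_\beta$ be the union of the $r^K_\beta$ over the blocks $K\subseteq J$, and let $H$ be the filter on $Q_\alpha(J)$ generated by these conditions. Since $U$ is cofinal in each unbounded track, $H$ contains every $r^K_\beta$ with $K\subseteq J$.

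\begin{claim}
$H$ is generic over $L[G_\alpha]$.
\end{claim}

\begin{proof}
Assume that $J=[a,b)$ is nonempty. Let $D\in L[G_\alpha]$ be dense open in $Q_\alpha(J)$, and write a name for $D$ as a Skolem term in indiscernibles. Choose $\beta\in U$ above those of them that lie below $\alpha$, above $a$, and above $b$ if $b<\alpha$.

Let $\pi:L\to L$ be induced by the increasing map of $I$ onto $(I\cap\beta)\cup(I\setminus\alpha)$. Then $\pi$ is the identity on $L_\beta$, $\pi(\beta)=\alpha$, and the name for $D$ is in the range of $\pi$. Since $\pi''G_\beta=G_\beta\subseteq G_\alpha$, the map extends to an elementary embedding
\[
\pi:L[G_\beta]\to L[G_\alpha].
\]
We have $\pi(J\cap\beta)=J$, so $D=\pi(\bar D)$ for a dense subset $\bar D$ of $Q_\beta(J\cap\beta)$.

As $J\cap\beta\subseteq[c(\beta),\beta)$, the generic at stage $\beta$ contains some $q\in\bar D$, and then $r_\beta\le q$. The condition $q$ has hereditary size less than $\beta$ in $L[G_\beta]$, so $q=\pi(q)\in D$. Hence $r_\beta\in D\cap H$.
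\end{proof}

If $J'$ is empty, stage $\alpha$ is complete. Otherwise $\cf(\alpha)=\omega$ by Claim \ref{tracks}(a). Each bounded track is empty or has a largest element. So a single condition $r\in Q_\alpha(J')$ extends all the $r^K_\beta$ with $K\subseteq J'$.

The filter $H$ adds no sequences of length less than $\alpha$ to $L[G_\alpha]$. Therefore $Q_\alpha(J')$ keeps its dense $\nu$-closed subsets in $L[G_\alpha][H]$, for all $\nu<\alpha$. Choose infinite ordinals $\nu_k$ increasing to $\alpha$, and apply Lemma \ref{step} with $a_k=\nu_k\cup\{\alpha\}$ and with $\rho$ the next indiscernible after $\alpha$. This gives an $L[G_\alpha][H]$-generic filter $H'$ containing $r$. We use $H\times H'$ at stage $\alpha$.

This completes the induction. By Lemma \ref{limit}, $\bigcup_{\alpha\in I}G_\alpha$ is a generic for $\mR$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Start with a model $W$ of ZFC $+$ $V=\los$ with a proper class of inaccessibles. Cutting it off if necessary, we may assume that no inaccessible is a limit of inaccessibles. Below, $\kappa$ and $\kappa'$ range over the inaccessibles of $W$. We collapse each $\kappa$ and code the collapse into the continuum function just above $\kappa$.

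For $\xi<\kappa$ let $\delta_{\kappa,\xi}=\kappa^{+(\omega\cdot\xi+1)}$, computed in $W$. By recursion define in $W$
\begin{equation}
B_\kappa=\mathrm{Coll}(\mu_\kappa,\kappa)*\dot F_\kappa .
\end{equation}
Here $\mu_\kappa$ is the least uncountable regular cardinal above $|\prod_{\kappa'<\kappa}B_{\kappa'}|$ and above all $\delta_{\kappa',\xi}$ with $\kappa'<\kappa$. The generic collapsing map is coded by a set $X_\kappa\subseteq\kappa$. The forcing $\dot F_\kappa$ is the Easton product which adds $\delta_{\kappa,\xi}^{++}$ Cohen subsets to $\delta_{\kappa,\xi}$ for each $\xi\in X_\kappa$. Each $B_\kappa$ is smaller than the next inaccessible, and the inaccessibles below $\kappa$ are bounded in $\kappa$, so indeed $\mu_\kappa<\kappa$.

Let $\mB$ be the product of the $B_\kappa$ with arbitrary set supports. For each $\kappa$ it factors as $\mB^{<\kappa}\times\mB^{\ge\kappa}$. The first factor has size less than $\mu_\kappa$, and the second is $\nu$-closed for all $\nu<\mu_\kappa$. The $\mu_\kappa$ are unbounded in $\On$, so by Easton's argument $\mB$ and its tails preserve ZFC. Let $V=W[\Gamma]$ be a generic extension by $\mB$. In $V$ we have $\los=W$.

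\underline{$\mR$ has a generic in $V$.} In the extension of $W$ by $B_\kappa$ alone,
\begin{equation}
X_\kappa=\{\xi<\kappa:2^{\delta_{\kappa,\xi}}>\delta_{\kappa,\xi}^+\}.
\end{equation}
This remains true in $V$. The factors below $\kappa$ have a product of size less than $\kappa$, and by Easton's lemma the factors above $\kappa$ add no sequences of length $\delta_{\kappa,\xi}^{++}$. So the class $X=\{(\kappa,\xi):\xi\in X_\kappa\}$ is definable in $V$. Proposition \ref{build}, applied in $L[\zs,X]$, gives a generic for $\mR$ which is definable in $V$.

\underline{$W$ is not generically saturated.} A set-generic extension of $W$ contains $\zs$ and has an inaccessible $\kappa$. A generic for $\mR$ definable there would restrict to an $L$-generic filter on $\mR_{\kappa+1}$, contradicting Lemma \ref{obstruct}.

\underline{There is no least generically saturated inner model.} Let $M_\kappa$ be the extension of $W$ by $\Gamma\cap\mB^{\ge\kappa}$. Then $V$ is a set-generic extension of $M_\kappa$. By the theorem of Laver and Woodin that a ground model is definable in its set-generic extensions \cite{La07}, $M_\kappa$ is a class of $V$. It is generically saturated, since every generic that exists is definable in its set-generic extension $V$.

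The closure of the tails gives $\bigcap_\kappa M_\kappa=W$. A least generically saturated inner model would thus be contained in $W$. By Corollary \ref{cor} it would equal $W$, which is not saturated.
\end{proof}

Two problems are left open. We do not know whether the inaccessibles in Theorem \ref{second} are needed. Also, Corollary \ref{cor} concerns inner models of a universe in which $\zs$ exists. It does not settle Question (b) of \cite{Fr98}, where no such universe is given, because a model with a generic for $\mP_0$ may have no outer model with a generic for $\mP_1$.

\medskip
\noindent{\bf Question:} Does the consistency of ZFC $+$ ``$\zs$ exists'' suffice for the conclusion of Theorem \ref{second}?

\medskip
\noindent{\bf Question} (Friedman \cite{Fr98}){\bf :} Let $V$ be a countable transitive model of ZFC. Suppose that every $L$-forcing with a generic $G$ satisfying $(V[G],G)\models\mathrm{ZFC}$ has such a generic definable in a set-generic extension of $V$. Must $\zs$ exist in $V$?

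\end{document}
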